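\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Efficient learning of weighted automata\\ over rings, and only over rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Efficient learning of weighted automata over rings}
\authorrunning{}
\institute{}
\maketitle

\begin{abstract}
Weighted automata can be learned from membership and equivalence queries in polynomial time when the weights lie in a field or in certain domains of Krull dimension one.
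We determine all finitely generated commutative semirings over which this is possible, for learners that propose automata over the same semiring with polynomially many states.
Unless $\mathrm{P}=\mathrm{NP}$, they are exactly the rings.
Over every finitely generated commutative ring, of any Krull dimension and with any zero divisors, we give a polynomial-time learner that asks linearly many equivalence queries.
Its analysis is a finite counterpart of the argument by which Flynn-Connolly, Basold and Ford bound the final coalgebra chain over $R$-modules: each block of $\omega$ steps becomes a block of polynomially many steps.
Conversely, we show that learning is NP-hard over the natural numbers and over every semiring in which addition never absorbs the unit.
Over all remaining semirings that are not rings, the tropical semiring among them, superpolynomially many queries are needed unconditionally.
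\end{abstract}

\section{Introduction}
\label{sec:intro}

A weighted automaton over a commutative semiring $S$ assigns an element of $S$ to every word.
When $S$ is a ring $R$, such an automaton is a coalgebra on a free $R$-module, and the function it computes is its behaviour in the final coalgebra $R^{\Sigma^*}$~\cite{bonchi}.
Active learning, in the sense of Angluin~\cite{angluin}, goes back from the behaviour to an automaton.
The learner may ask for values of an unknown function.
It may also propose an $S$-automaton, and is then told either that the proposal is right or a word on which it is wrong.
The basic question is over which semirings this can be done in polynomial time.

It can be done over fields~\cite{bergadano,beimel}, over $\Z$ and $\Q[x]$~\cite{buna}, and over rings of algebraic integers~\cite{aristote}.
All of these are domains of Krull dimension at most one.
For commutative rings in general the weighted form of Angluin's algorithm is known to terminate~\cite{heerdt,bertram}, but we know of no earlier polynomial time bound even for $\Z[x]$.
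Over $\N$ that algorithm can diverge~\cite{heerdt}, and hypotheses of its kind cannot express every target~\cite{daviaud}.
These negative results limit one method and leave open whether another could succeed.

Flynn-Connolly, Basold and Ford~\cite{fbf} recently showed that Krull dimension controls a different iteration.
Over a Noetherian ring of dimension $d$, the final coalgebra chain of a finitary functor with suitable preservation properties converges in $\omega\cdot(d+2)$ steps, and the proof disposes of one dimension in each block of $\omega$ steps.
They end by pointing to semirings and to automata learning as the next subjects for their method.
We take up both and obtain a classification.
Call a learner \emph{compact} if the number of states of its hypotheses is polynomial in the size of the target.

\begin{theorem}
\label{thm:main}
Let $S$ be a finitely generated commutative semiring.
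\begin{enumerate}
\item If $S$ is a ring, then $S$-automata have a compact polynomial-time learner.
On a target with $n$ states it asks at most $\ell n+1$ equivalence queries, where $\ell$ depends only on $S$ and equals $1$ for domains.
\item If $S$ is not a ring, then $S$-automata have no compact polynomial-time learner unless $\mathrm{P}=\mathrm{NP}$.
They have no polynomial-time learner at all unless Regev's cryptosystem can be broken in polynomial time.
\end{enumerate}
\end{theorem}

The difficulty in the first part is that the learner builds an ascending chain of submodules, and the Noetherian property says nothing about how long such a chain is.
We arrange that the chain, once it pauses at a prime ideal, never grows there again.
It then stabilises at the primes of height $0,1,\dots,d$ in turn, and we prove that each height costs only polynomially many steps.
The same principle yields the polynomial-time linear algebra that the learner needs.

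For the second part we distinguish two kinds of semiring.
If $1+a+b=b$ has no solution, as in $\N$, then a correct hypothesis certifies that an integer-valued function never takes the value $-1$, and we show that finding such certificates is NP-hard.
If the equation has a solution, as in the tropical semiring, then large values hide small ones from the learner, and we obtain an unconditional lower bound.

\paragraph{Related work.}
The closest positive results are those of Buna-Marginean, Cheval, Shirmohammadi and Worrell~\cite{buna} and of Aristote, van Gool, Petri\c{s}an and Shirmohammadi~\cite{aristote}.
Both learn over the field of fractions and convert each hypothesis back to the ring.
They produce minimal or almost minimal automata, and~\cite{aristote} is uniform in the number field; our theorem claims neither.
Bshouty, Tamon and Wilson~\cite{btw} bound the query complexity of learning fixed-length matrix products over Artinian rings, with a different class of hypotheses.
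Bertram, Luckhardt and Silva~\cite{bertram} prove termination for a class of semirings that includes the commutative rings, and Ferreira, Batz and Silva~\cite{ferreira} search for hypotheses with an SMT solver.
Our learner follows the outline of~\cite{angluin,heerdt} and treats counterexamples as Rivest and Schapire do~\cite{rivest}.

Lemma~\ref{lem:chain} is modelled on the dimension filtration of~\cite{fbf}.
Novikov and Yakovenko~\cite{novikov} bounded chains of polynomial ideals over a field by a similar induction on dimension.
Our passage from a ring to its polynomial ring makes the constructive Hilbert basis theorem of Richman and Seidenberg~\cite{richman,seidenberg} quantitative.
Degree bounds for linear systems over $\Z[x_1,\dots,x_e]$ are due to Aschenbrenner~\cite{aschenbrenner}; we rederive a weak form of them along the way.

On the negative side, Angluin and Kharitonov~\cite{ak} proved cryptographic hardness for nondeterministic automata, and we borrow their idea of masking ill-formed words.
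Our adversary is of the kind used for certificate lower bounds~\cite{hellerstein}, and the rank argument behind it is that of Frankl and Wilson~\cite{fw}, applied to products as in~\cite{alon}.
Using a satisfying assignment to locate an error in a purported refutation is an idea from proof complexity; see Atserias and M\"uller~\cite{am}.

\section{Preliminaries}
\label{sec:prelim}

We fix notation for semirings, automata and learning, and recall two notions of length.
For commutative algebra we refer to~\cite{eisenbud}.
Here and in later sections, proofs omitted from the text are given in full in the appendices.

\paragraph*{Semirings and absorption.}
All semirings are commutative and satisfy $0\neq1$.
We write $\B$ for the Boolean semiring, in which $1+1=1$.
Every semiring $S$ maps to its \emph{ring of differences} by a homomorphism $\iota\colon S\to S^{\pm}$, where $\iota(a)=\iota(a')$ exactly when $a+b=a'+b$ for some $b\in S$.
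The ring $S^\pm$ may be zero.
It is finitely generated whenever $S$ is.

\begin{definition}
A semiring $S$ is \emph{absorbing} if $1+a+b=b$ for some $a,b\in S$, or equivalently if $-1\in\iota(S)$.
\end{definition}

\begin{example}
Rings, finite semirings and the tropical semiring $(\N\cup\{\infty\},\min,+)$ are absorbing.
The semirings $\N$, $\N[x]$ and $\N[\frac12]$ are not.
\end{example}

The following fact is well known.

\begin{lemma}
\label{lem:boolean}
If $S$ is not a ring, then there is a homomorphism $\pi\colon S\to\B$.
\end{lemma}

\paragraph*{Weighted automata.}
An \emph{$S$-automaton} with $n$ states over a finite alphabet $\Sigma$ consists of a row vector $\alpha\in S^n$, a monoid morphism $\mu\colon\Sigma^*\to S^{n\times n}$ and a column vector $\eta\in S^n$.
It computes the function $f(w)=\alpha\mu(w)\eta$.
Disjoint unions of automata compute sums, and homomorphisms of semirings can be applied weight by weight.
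A $\B$-automaton is a nondeterministic automaton.
Over a ring we extend $f$ and $\mu$ linearly to formal linear combinations of words.

Suppose that a deterministic automaton carries costs in $\N$ on its transitions and a final cost on each state.
The total cost of a word is then computed by an $\N$-automaton with one more state.
The new state has final weight $1$ and loops of weight $1$, and each transition is accompanied by a transition into the new state whose weight is its cost.

\paragraph*{The learning model.}
Fix a surjective homomorphism $\N[x_1,\dots,x_e]\to S$.
An element of $S$ is \emph{named} by any polynomial that maps to it, written densely with binary coefficients.
The \emph{size} of a polynomial is the maximum of its degree and the bit lengths of its coefficients.
The size of a matrix is the maximum of its dimensions and the sizes of its entries.
The size of an automaton is the maximum of $|\Sigma|$ and the sizes of $\alpha$, $\eta$ and the $\mu(a)$, $a\in\Sigma$.
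As $e$ is fixed, these sizes are polynomially related to the lengths of the encodings.
If $S$ is a ring we also allow integer coefficients, which changes nothing because $-1$ has a fixed name.

A \emph{teacher of size $s$} holds a function $f$ that is computed by an $S$-automaton of size at most $s$.
It answers a \emph{membership query} $w$ with a name of $f(w)$ of size at most $\tau(s+|w|)$.
Here $\tau$ is any fixed polynomial large enough to allow the name obtained by multiplying out the matrices.
An \emph{equivalence query} is an $S$-automaton $\Hyp$.
The teacher accepts $\Hyp$ if it computes $f$, and otherwise returns a \emph{counterexample}, that is, any word on which they differ.

\begin{definition}
A \emph{polynomial-time learner} is a deterministic algorithm with the following property, for some increasing polynomial $\theta$.
Given $\Sigma$ and any teacher of size $s$, it ends with an accepted hypothesis, and at every moment it has used at most $\theta(s+m)$ steps, where $m$ is the length of the longest counterexample so far.
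It is \emph{compact} if moreover all its hypotheses have at most $\theta(s)$ states.
\end{definition}

Compactness stops a learner from buying time by forcing ever longer counterexamples with ever larger hypotheses.

\paragraph*{Two notions of length.}
Let $R$ be a Noetherian ring.
It need not be Artinian, but it is a subring of an Artinian ring.
Indeed, if $0=\bigcap_i\mathfrak q_i$ with $\mathfrak q_i$ a $\p_i$-primary ideal, then $R$ embeds in $\prod_i(R/\mathfrak q_i)_{\p_i}$.
Let $\ell=\ell(R)$ be the least length of an Artinian ring containing $R$.
Thus $\ell=1$ for domains, and $\ell(\Z/8\Z)=3$.

\begin{lemma}
\label{lem:triangular}
Let $v_1,\dots,v_k$ be row vectors and $u_1,\dots,u_k$ column vectors in $R^n$.
If $v_iu_i\ne0$ for all $i$ and $v_iu_j=0$ for all $j<i$, then $k\le\ell n$.
\end{lemma}

\begin{lemma}
\label{lem:shorten}
Let $g$ be computed by an $R$-automaton with $n$ states.
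If $g(w)\neq0$ and $|w|\ge\ell n$, then $g(w')\ne0$ for some word $w'$ obtained from $w$ by deleting a nonempty factor.
\end{lemma}

The second notion concerns a finitely generated $R$-module $E$.
For a prime ideal $\p$, let $\lambda_\p(E)$ be the length of the largest $R_\p$-submodule of $E_\p$ that has finite length.
This is the length-multiplicity of~\cite{bayer}.
It vanishes unless $\p$ is one of the finitely many associated primes of $E$, so we may put
\[
\lambda(E)=\max_\p\lambda_\p(E).
\]
For example, $E=\Z\oplus\Z/8\Z$ has $\lambda_{(0)}(E)=1$ and $\lambda_{(2)}(E)=3$.

\section{Addition and Multiplication are Not Enough}
\label{sec:negative}

In this section $S$ is a finitely generated semiring that is not a ring, and we prove Theorem~\ref{thm:main}(2).
For non-absorbing $S$ we count the faults in a purported exhaustive search and subtract one.
The subtraction can be avoided if a small automaton is able to point at a fault, and a satisfying assignment supplies such an automaton.
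For absorbing $S$ we build a function that has no small automaton, although small automata imitate it on any polynomial number of words.
We use Corollary~\ref{cor:equiv} from Section~\ref{sec:positive}, which is independent of the present section.

\paragraph*{Learners certify nonnegativity.}
An \emph{instance} consists of a number $s$ in unary and a $\Z$-automaton over $\{0,1\}$, computing a function $f$.
Call it \emph{positive} if $f$ is also computed by an $\N$-automaton of size at most $s$.
Call it \emph{negative} if $f(w)=-1$ for some word $w$, and \emph{visibly negative} if this happens with $|w|\le s$.

\begin{lemma}
\label{lem:simulate}
Let $S$ be non-absorbing.
If $S$-automata have a polynomial-time learner, then positive instances can be distinguished from visibly negative ones in polynomial time.
If the learner is compact, they can be distinguished from all negative ones.
\end{lemma}

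\begin{proof}
Put $R=S^\pm$, and let the given automaton have $n$ states.
We run the learner and play the teacher.
On a membership query $w$ we return the integer $f(w)$, unless it is negative, in which case we report \emph{negative}.
On an equivalence query $\Hyp$ we use Corollary~\ref{cor:equiv} to look for a word $w$ with $|w|\le m_0$ and $\iota(\Hyp(w))\ne f(w)$ in $R$.
We return such a word if there is one, and otherwise report \emph{positive}.
We report \emph{negative} if the learner halts or exceeds $\theta(s+m_0)$ steps.

For the first claim take $m_0=s$.
For the second take $m_0=\ell(R)\cdot(\theta(s)+n)$, and also report \emph{negative} whenever $\Hyp$ has more than $\theta(s)$ states.
By Lemma~\ref{lem:shorten}, in the second case we report \emph{positive} only if $\iota\circ\Hyp$ and $f$ agree on all words.
Either way the simulation takes polynomial time.

On a visibly negative instance, or any negative instance in the second case, the report \emph{positive} would give a word with $\iota(\Hyp(w))=-1$.
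This is impossible because $S$ is not absorbing.
On a positive instance our answers are those of a teacher of size $s$ holding $w\mapsto f(w)\cdot1_S$.
So the learner keeps to its bounds and, unless we have already reported \emph{positive}, proposes a correct hypothesis.
That hypothesis passes our test.
\qed
\end{proof}

\paragraph*{An automaton that counts faults.}
Let $\varphi$ be a nonempty set of clauses in the variables $1,\dots,n$.
We use the alphabet $\Gamma=\{0,\dots,n\}\times\varphi$.
A word over $\Gamma$ operates on a register $z_0z_1\cdots z_n$ of bits, initially all zero.
When the letter $(i,C)$ is read, there is a \emph{fault at $j$} if at least one of the following holds:
\begin{enumerate}
\item $j\ge1$, and giving variable $j$ the value $z_j$ makes a literal of $C$ true;
\item $j>i$ and $z_j=0$.
\end{enumerate}
The letter then sets $z_i$ to $1$ and every $z_j$ with $j>i$ to $0$.
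At the end of the word there is a \emph{final fault} if $z_0=0$.
Let $Z(w)$ be the total number of faults, over all times and all $j$, the final one included.
Each bit of the register evolves independently of the others, so $Z$ is the sum of the costs of $n+1$ deterministic automata with two states.
Hence $f_\varphi=Z-1$ is computed by a $\Z$-automaton with $O(n)$ states.

\begin{proposition}
\label{prop:sat}
If $\varphi$ is unsatisfiable, then $f_\varphi(w)=-1$ for some $w$.
If $\varphi$ is satisfiable, then $f_\varphi$ is computed by an $\N$-automaton with $O(n^2)$ states and weights in $\{0,1\}$.
\end{proposition}

\begin{proof}
Suppose that $\varphi$ is unsatisfiable.
While $z_0=0$, read the letter $(i,C)$ in which $i$ is the last position with $z_i=0$ and $C$ is a clause falsified by $z_1\cdots z_n$.
This causes no fault and increments the register as a binary number.
After $2^n$ letters we have $z_0=1$, so $Z=0$.

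Now let $\sigma_1\cdots\sigma_n$ satisfy $\varphi$, and put $\sigma_0=0$.
We define a deterministic \emph{monitor} with states $1,\dots,n,\infty$ and \emph{done}.
In a state $k\neq\textit{done}$ it maintains the invariant
\[
z_j=\sigma_j\ \text{ for all } j<k,\qquad\text{and}\qquad z_k=0,\ \sigma_k=1\ \text{ if } k\ne\infty .
\]
It starts at the least $k$ with $\sigma_k=1$, or at $\infty$ if there is none.
On the letter $(i,C)$ it acts as follows.
\begin{itemize}
\item If $k=\infty$, then $z=\sigma$ satisfies $C$.
The monitor \emph{marks} the least $j$ for which $\sigma_j$ makes a literal of $C$ true, and is done.
\item If $i<k<\infty$, then there is a fault at $k$. The monitor marks $k$ and is done.
\item If $i>k$, it stays at $k$.
\item If $i=k$, it moves to the least $k'>k$ with $\sigma_{k'}=1$, or to $\infty$ if there is none.
\end{itemize}
The last two rules preserve the invariant, and the state \emph{done} is never left.
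If the monitor is not done at the end of the word, then $z_0=\sigma_0=0$, and it marks the final fault.
So on every word exactly one fault is marked, and $f_\varphi$ is the number of unmarked faults.
The unmarked faults at $j$, including the final one if $j=0$, are counted by the product of the monitor with the bit $z_j$.
We add up these $n+1$ cost automata.
\qed
\end{proof}

\begin{theorem}
\label{thm:np}
If $S$ is non-absorbing and $S$-automata have a compact polynomial-time learner, then $\mathrm{P}=\mathrm{NP}$.
\end{theorem}

\begin{proof}
Choose a surjection $\{0,1\}^b\to\Gamma$ with $2^b\le2|\Gamma|$, and decode binary words block by block, ignoring an incomplete last block.
An automaton over $\Gamma$ becomes one over $\{0,1\}$ by storing the current block, which multiplies the number of states by at most $2^b$.
Proposition~\ref{prop:sat} thus turns satisfiable formulas into positive instances and unsatisfiable ones into negative instances, in polynomial time.
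Apply Lemma~\ref{lem:simulate}.
\qed
\end{proof}

\paragraph*{Learners that are not compact.}
The words with value $-1$ above are exponentially long, and this is why compactness was needed.
A cryptographic assumption lets us work with short words.

\begin{proposition}
\label{prop:lwe}
Let $S$ be non-absorbing, and let $S$-automata have a polynomial-time learner.
Given $q$ in unary, a matrix $A\in(\Z/q\Z)^{n\times t}$ and a column $c\in(\Z/q\Z)^n$, one can distinguish the following cases in polynomial time:
\begin{enumerate}
\item $Ar=c$ for some $r\in\{0,1\}^t$;
\item there is a row vector $\sigma$ with $\sigma(Ar-c)\ne0$ for all $r\in\{0,1\}^t$.
\end{enumerate}
\end{proposition}

In Regev's cryptosystem~\cite{regev} the public key is a matrix $A$, and the secret key is a row $\sigma$ with last entry $1$ such that $\xi=\sigma A$ is small.
A bit $\beta$ is encrypted as $c=Ar_0+\beta\lfloor q/2\rfloor u$, where $r_0\in\{0,1\}^t$ is random and $u$ is the last unit vector.
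In Theorem~\ref{thm:main} we mean this system with polynomial modulus and with noise small enough that $\sum_i|\xi_i|<\lfloor q/2\rfloor$.
Its security is a standard consequence of the learning-with-errors assumption.
The bit $\beta=0$ gives the first case above.
The bit $\beta=1$ gives the second, since then $\sigma(Ar-c)=\xi(r-r_0)-\lfloor q/2\rfloor$.
So the algorithm of Proposition~\ref{prop:lwe} decrypts without the secret key.

\paragraph*{Absorbing semirings.}
Now suppose that $b+c=b$ in $S$, where $c=1+a$.
Fix an integer $k\geq1$.
Choose $\delta>0$ with $2\delta<2^{-9k}$, and then an integer $h$ with $\delta^2h>12k$.
Let $p$ be a prime, sufficiently large in terms of these choices, and put
\[
n=\Bigl\lceil\frac{2p}{1-\delta}\Bigr\rceil,\qquad s=2^{3n},\qquad r=\sum_{j<p}\binom nj,\qquad K=\frac{2^n}{r}.
\]
Then $\delta n\le n-2p\le2\delta n$ and $n<4p$, and Hoeffding's inequality gives $K\ge 2^{\delta^2n/2}$.
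Call two elements of $\{0,1\}^n$ \emph{far} if their Hamming distance is exactly $2p$.

\begin{lemma}
\label{lem:colour}
There are a prime $q$ with $2h<q\le4nK$ and a map $\chi\colon\{0,1\}^n\to\F_q$ that takes different values on any two far elements.
\end{lemma}

Write a binary word of length $4hn$ as $xy$, where $x=x_1\cdots x_{2h}$ and $y=y_1\cdots y_{2h}$ consist of blocks of length $n$.
We subject it to $3h$ tests:
\begin{itemize}
\item for $1\le i\le 2h$, that $x_i$ and $y_i$ are equal or far;
\item for $0\le j<h$, that the \emph{checksums} $\sum_ii^j\chi(x_i)$ and $\sum_ii^j\chi(y_i)$ in $\F_q$ agree.
\end{itemize}
Let $Z(xy)$ be the number of failed tests, and call $xy$ \emph{admissible} if it is zero.
Let $I$ be a random set of positions, obtained by choosing $\lfloor n/2h\rfloor$ positions uniformly and independently in each of the $2h$ blocks.
With brackets denoting truth values, we define
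\[
f(xy)=Z(xy)\,b+[x=y]\,c,\qquad g_I(xy)=Z(xy)\,b+[x\text{ and }y\text{ agree on }I]\,c .
\]
Both functions are zero on words of any other length.

\begin{lemma}
\label{lem:imitate}
Each $g_I$ is computed by an $S$-automaton of size at most $s$.
For every word $w$, the probability that $g_I(w)\ne f(w)$ is less than $s^{-k}$.
\end{lemma}

\begin{lemma}
\label{lem:large}
Every $S$-automaton that agrees with $f$ on all admissible words has more than $s^k$ states.
\end{lemma}

\begin{theorem}
\label{thm:queries}
Let $S$ be absorbing and not a ring.
For every $k$ there are arbitrarily large $s$ with the following property.
Every deterministic learner, whatever its running time, needs more than $s^k$ queries or a hypothesis with more than $s^k$ states against some teacher of size $s$ whose counterexamples have length at most $s$.
In particular, $S$-automata have no polynomial-time learner.
\end{theorem}

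\begin{proof}
Answer membership queries according to $f$.
Answer a hypothesis with at most $s^k$ states by an admissible word on which it differs from $f$, using Lemma~\ref{lem:large}.
Continue for $s^k$ queries, or until the learner stops or proposes a larger hypothesis.
At most $s^k$ words have occurred, so by Lemma~\ref{lem:imitate} some $g_I$ agrees with $f$ on all of them.
Our answers are therefore those of a teacher of size $s$ holding $g_I$, and no hypothesis has been accepted.
For the last claim choose $k$ with $\theta(2s)\le s^k$ for all large $s$.
\qed
\end{proof}

Theorems~\ref{thm:np} and~\ref{thm:queries} and Proposition~\ref{prop:lwe} together prove Theorem~\ref{thm:main}(2).

\begin{remark}
It matters that hypotheses are automata over $S$.
If $S$ is additively cancellative, then it embeds in $S^\pm$, and the next section learns its automata with hypotheses over $S^\pm$.
\end{remark}

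\section{Learning over Rings in Polynomial Time}
\label{sec:positive}

From now on $R=\Z[x_1,\dots,x_e]/J_R$ is a fixed finitely generated ring, and $\ell=\ell(R)$.
All polynomials that occur as bounds may depend on $R$.
We begin with the lemma that replaces blocks of $\omega$ steps by finite ones.

\begin{definition}
A chain $U_0\subseteq U_1\subseteq\dots\subseteq U_N$ of modules is \emph{persistent} if, for every prime $\p$ and every $j\le N-2$,
\[
(U_j)_\p=(U_{j+1})_\p\quad\text{implies}\quad(U_{j+1})_\p=(U_{j+2})_\p .
\]
\end{definition}

\begin{lemma}
\label{lem:chain}
Let $F$ be a finitely generated module over a Noetherian ring of Krull dimension $d$.
Let $U_0\subseteq\dots\subseteq U_N\subseteq F$ be a persistent chain, and let $\beta\colon\N\to\N$ satisfy $\lambda(F/U_j)\le\beta(j)$ for $j\le N$.
Put $j_0=0$ and $j_{i+1}=j_i+\beta(j_i)$.
If $N>j_{d+1}$, then $U_{j_{d+1}}=U_N$.
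\end{lemma}

\begin{proof}
We show by induction on $i\le d+1$ that $(U_{j_i})_\p=(U_N)_\p$ for all primes $\p$ of height less than $i$.
For $i=0$ there is nothing to prove.
Assume the claim for some $i\le d$, and let $\p$ have height $i$.
The module $(U_N/U_{j_i})_\p$ is finitely generated and vanishes at every prime strictly contained in $\p$, so it has finite length.
It is a submodule of $(F/U_{j_i})_\p$, so its length is at most $\beta(j_i)$.
Hence one of the $\beta(j_i)+1$ inclusions $(U_j)_\p\subseteq(U_{j+1})_\p$ with $j_i\le j\le j_{i+1}$ is an equality.
By persistence so are all later ones, which gives the claim for $i+1$.
For $i=d+1$ the claim covers all primes.
\qed
\end{proof}

If $\beta(j)$ is a polynomial in $j$ and a parameter $s$, then $j_{d+1}$ is a polynomial in $s$.
To use the lemma we therefore need a polynomial bound on $\lambda$.
Write $\langle B\rangle$ for the module spanned by the rows of a matrix $B$.

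\begin{proposition}
\label{prop:algebra}
Let $B$ be a matrix over $R$ with $t$ columns, and let $v\in R^t$.
Suppose that both have size at most $s$.
\begin{enumerate}
\item In time polynomial in $s$ one can compute generators of $\{u:uB=0\}$, decide whether $v\in\langle B\rangle$, and if so find $u$ with $uB=v$.
\item $\lambda(R^t/\langle B\rangle)$ is bounded by a polynomial in $s$.
\item A sequence of vectors in $R^t$ of size at most $s$, none of which lies in the span of its predecessors, has length bounded by a polynomial in $s$.
\end{enumerate}
\end{proposition}

The first two parts are proved together by induction on $e$.
In the inductive step, the elements of $\langle B\rangle$ of low degree in the last variable are exhausted by a persistent chain, and Lemma~\ref{lem:chain} shows that this chain is short.

\begin{corollary}
\label{cor:equiv}
Given two $R$-automata and a number $L$ in unary, one can find in polynomial time a word of length at most $L$ on which they differ, or determine that there is none.
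\end{corollary}

\paragraph*{The learner.}
Let the target $f$ be computed by an automaton $(\alpha,\mu,\eta)$ with $n$ states and size at most $s$.
The learner knows neither $n$ nor $s$.
It keeps a finite set $T$ of words, initially $\{\varepsilon\}$.
For a formal linear combination $\rho$ of words we put
\[
\row(\rho)=\bigl(f(\rho t)\bigr)_{t\in T}\in R^T .
\]
A \emph{split} is a pair $(\rho,t)$ with $\row(\rho)=0$ and $f(\rho t)\ne0$.
The learner works in rounds, and only $T$ is carried from one round to the next.
A round runs as follows.

\begin{enumerate}
\item Put $X_0=\{\varepsilon\}$. For $j=0,1,2,\dots$ perform these two steps.
\begin{enumerate}
\item Compute generators of the module of all combinations $\rho$ of words in $X_j$ with $\row(\rho)=0$.
If $f(\rho at)\ne0$ for some generator $\rho$, some $a\in\Sigma$ and some $t\in T$, go to step~4 with the split $(\rho,at)$.
\item Starting from $X_j$, scan the words of $X_j\Sigma$ and add each one whose row is outside the span of the rows collected so far.
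Call the result $X_{j+1}$.
If $X_{j+1}=X_j$, go to step~2 with $X=X_j$.
\end{enumerate}
\item For $u\in X$ and $a\in\Sigma$, solve $\row(ua)=\sum_{u'\in X}\nu(a)_{u,u'}\row(u')$.
Propose the automaton $\Hyp$ with states $X$, transition matrices $\nu(a)$, final weights $f(u)$, and the unit vector at $\varepsilon$ as initial vector.
Stop if it is accepted.
\item Turn the counterexample into a split, by Lemma~\ref{lem:cex} below.
\item Given a split $(\rho,t)$, delete nonempty factors from $t$ for as long as this is possible while keeping $f(\rho t)\ne0$.
Add the resulting word to $T$.
\end{enumerate}

\begin{lemma}
\label{lem:cex}
A split can be found from a counterexample of length $m$ in time polynomial in $s$, $m$ and the sizes of $\Hyp$ and of the words in $X$.
\end{lemma}

\begin{proof}
Let the counterexample be $w=a_1\cdots a_m$.
Let $\rho_i$ be the state vector of $\Hyp$ after $a_1\cdots a_i$, regarded as a combination of words in $X$, and put $h_i=f(\rho_i\,a_{i+1}\cdots a_m)$.
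Then $h_0=f(w)$ and $h_m=\Hyp(w)$, so $h_{i-1}\ne h_i$ for some $i$.
The combination $\rho=\rho_{i-1}a_i-\rho_i$ has $\row(\rho)=0$ by the choice of $\nu(a_i)$, and $f(\rho\,a_{i+1}\cdots a_m)=h_{i-1}-h_i\ne0$.
The $\rho_i$ are products of at most $m$ matrices, so they have polynomial size.
\qed
\end{proof}

\begin{lemma}
\label{lem:rounds}
At most $\ell n$ words are ever added to $T$, and each has length less than $\ell n$.
\end{lemma}

\begin{proof}
Let $(\rho_i,t_i)$ be the $i$-th split after the deletions of step~4.
Then $f(\rho_it_i)\ne0$, and $f(\rho_it_j)=0$ for $j<i$ because $t_j$ was already in $T$.
Lemma~\ref{lem:triangular}, applied to the vectors $\alpha\mu(\rho_i)$ and $\mu(t_i)\eta$, gives the first claim.
The function $t\mapsto f(\rho_it)$ is computed by the automaton $(\alpha\mu(\rho_i),\mu,\eta)$, so Lemma~\ref{lem:shorten} gives the second.
\qed
\end{proof}

\begin{lemma}
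\label{lem:closure}
The number of iterations in step~1, and the cardinality of every $X_j$ constructed there, are bounded by a polynomial in $s$.
\end{lemma}

\begin{proof}
The words in $X_j$ have length at most $j$.
By Lemma~\ref{lem:rounds}, their rows have size polynomial in $s+j$.
Apart from $\varepsilon$, each was added because its row was outside the span of the earlier ones.
So $|X_j|$ is polynomial in $s+j$ by Proposition~\ref{prop:algebra}(3).
Let $M_j\subseteq R^T$ be the span of the rows of $X_j$.
By Proposition~\ref{prop:algebra}(2) there is a fixed polynomial $\gamma$ with $\lambda(R^T/M_j)\le\gamma(s+j)$.

Suppose that the iterations $j=0,\dots,N-1$ are completed without leaving step~1.
Then $M_0\subsetneq M_1\subsetneq\dots\subsetneq M_N$.
Since $X_{N-1}$ passed test~(a), for every letter $a$ there is a well-defined linear map
\[
\Delta_a\colon M_{N-1}\to R^T,\qquad\Delta_a(\row(u))=\row(ua)\quad\text{for }u\in X_{N-1}.
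\]
By step~(b) we have $M_{j+1}=M_j+\sum_a\Delta_a(M_j)$ for all $j<N$.
Sums and images commute with localisation, so the chain is persistent.
It is strictly increasing, so Lemma~\ref{lem:chain} with $\beta(j)=\gamma(s+j)$ gives $N\le j_{d+1}$, where $d=\dim R$.
This is a polynomial in $s$.
\qed
\end{proof}

We can now prove the first half of the main theorem.

\begin{proof}[of Theorem~\ref{thm:main}(1)]
By Lemmas~\ref{lem:rounds} and~\ref{lem:closure}, steps~1 and~2 involve polynomially many words, rows and linear systems, all of size polynomial in $s$.
By Proposition~\ref{prop:algebra}(1) they take time polynomial in $s$.
In particular every hypothesis has size polynomial in $s$, so the learner is compact.
Step~3 takes time polynomial in $s+m$.
So does step~4, which evaluates $f(\rho t')$ for $O(|t|^3)$ words $t'$ no longer than $t$.
Every round that does not end with an accepted hypothesis adds a word to $T$.
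By Lemma~\ref{lem:rounds} there are at most $\ell n+1$ rounds, each with at most one equivalence query.
\qed
\end{proof}

The learner also finds the canonical coalgebra for the target.
Recall that $R^{\Sigma^*}$, with evaluation at $\varepsilon$ and the derivatives $g\mapsto g(a-)$, is the final coalgebra of the functor $R\oplus(-)^\Sigma$ on $R$-modules.

\begin{corollary}
\label{cor:minimal}
A finite presentation of the subcoalgebra of $R^{\Sigma^*}$ generated by $f$ can be learned in polynomial time.
It can also be computed in polynomial time from any $R$-automaton for $f$.
\end{corollary}

\begin{example}
Theorem~\ref{thm:main}(1) applies to $\Z[x,y]$, to $\Z[x]/(x^2,2x)$, to all finite commutative rings and to the Laurent polynomial rings $\Z[x_1^{\pm1},\dots,x_e^{\pm1}]$.
Automata over the last of these count runs according to the final values of $e$ integer counters.
They are learned with at most $n+1$ equivalence queries.
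\end{example}

\section{Conclusion}

We have classified the finitely generated commutative semirings over which weighted automata can be learned efficiently.
Subtraction is always sufficient, and under standard assumptions it is necessary.
Krull dimension, which determines the bound for the final coalgebra chain in~\cite{fbf}, enters here only through the degree of the polynomial.

Several questions are left open.
Our exponent grows very quickly with the number of generators of the ring, and we do not know its true order.
We also do not know whether $\mathrm{P}\ne\mathrm{NP}$ alone excludes non-compact learners over $\N$.
Finally, it would be interesting to extend Lemma~\ref{lem:chain}, and the learner with it, to noncommutative Noetherian rings.

\newpage
\appendix

\section{Details on Section~\ref{sec:prelim}}

\begin{proof}[of Lemma~\ref{lem:boolean}]
Call an ideal $J$ of $S$ \emph{hereditary} if $a+b\in J$ implies $a\in J$.
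The elements that have an additive inverse form a hereditary ideal, which omits $1$ because $S$ is not a ring.
By Zorn's lemma there is a hereditary ideal $J$ that is maximal among those omitting $1$.

Let $a\notin J$.
The set of all $z$ such that $z+y\in J+Sa$ for some $y$ is a hereditary ideal containing $J$ and $a$.
It therefore contains $1$, so $1+y\in J+Sa$ for some $y$.
If also $a'\notin J$, then multiplying two such relations gives $1+y'\in J+Saa'$ for some $y'$.
Since $J$ is hereditary and omits $1$, it follows that $aa'\notin J$.
Thus a product lies in $J$ exactly when one factor does, and a sum lies in $J$ exactly when both summands do.
So $\pi(a)=[a\notin J]$ is a homomorphism.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:triangular}]
Let $Q\supseteq R$ be an Artinian ring of length $\ell$.
The row $v_i$ annihilates $Qu_1+\dots+Qu_{i-1}$ but not $u_i$.
So the modules $Qu_1+\dots+Qu_i$, for $0\le i\le k$, form a strictly increasing chain in $Q^n$, which has length $\ell n$.
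\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:shorten}]
Let $(\alpha,\mu,\eta)$ compute $g$, and let $w=a_1\cdots a_k$.
For $0\le i\le k$ put $v_i=\alpha\mu(a_1\cdots a_i)$ and $u_i=\mu(a_{i+1}\cdots a_k)\eta$.
Then $v_iu_i=g(w)\ne0$.
For $i<j$, the product $v_iu_j$ is the value of $g$ on $w$ with $a_{i+1}\cdots a_j$ deleted.
If all these values vanish, then Lemma~\ref{lem:triangular}, with the order of the indices reversed, gives $k+1\le\ell n$.
\qed
\end{proof}

\section{Details on Section~\ref{sec:negative}}

\begin{proof}[of Proposition~\ref{prop:lwe}]
For a binary word $r$ of length $t$ put $y=Ar-c$ and
\[
f(r)=\#\{j:y_j\ne0\}-1 .
\]
Let $f$ vanish on words of other lengths.
An affine form in $r$ modulo $q$ is evaluated by a deterministic automaton with $O(tq)$ states, so we can construct a $\Z$-automaton for $f$ in polynomial time.
In the first case $f$ takes the value $-1$ on a word of length $t$.

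In the second case put $h_j=\sum_{i\le j}\sigma_iy_i$.
Then $h_0=0$, and $h_n\ne0$ for every $r$.
By telescoping,
\[
f(r)=\sum_{j=1}^n\bigl([y_j\ne0]+[h_{j-1}\ne0]-[h_j\ne0]\bigr).
\]
Each summand lies in $\{0,1,2\}$, since $h_j=h_{j-1}+\sigma_jy_j$ vanishes when $y_j$ and $h_{j-1}$ both do.
It depends only on the two affine forms $y_j$ and $h_{j-1}$, so it is the final cost of a deterministic automaton with $O(tq^2)$ states.
Hence $f$ has an $\N$-automaton of size $O(ntq^2)$.
With $s\ge t$ of this order, the first case gives a visibly negative instance and the second a positive one.
Apply Lemma~\ref{lem:simulate}.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:colour}]
A Hamming ball of radius $p-1$ has $r$ elements and contains no far pair.
Choose $\lceil nK\rceil$ such balls uniformly and independently.
A given point is left uncovered with probability at most $(1-1/K)^{nK}\le\exp(-n)<2^{-n}$, so some choice covers $\{0,1\}^n$.
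By Bertrand's postulate there is a prime $q$ with $\lceil nK\rceil\le q\le4nK$, and $q>2h$ because $p$ is large.
Label the balls by distinct elements of $\F_q$, and let $\chi(u)$ be the label of a ball containing $u$.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:imitate}]
Each test can be performed by a deterministic automaton that stores its position in the word and a little more.
A test of the first kind stores one block and a partial distance.
A test of the second kind stores part of a block and an element of $\F_q$.
The comparison of $x$ and $y$ on $I$ stores at most $n$ bits.
As $q\le4n2^n$, each of these $3h+1$ automata has $O(hn^24^n)$ states.
Give final weight $b$ to the states reached by words of length $4hn$ that fail a test, and final weight $c$ to those reached by words of that length that pass the comparison.
The disjoint union computes $g_I$, and it has size at most $8^n=s$ when $p$ is large.

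If $w$ has the wrong length, or $w=xx$, then $g_I(w)=f(w)$.
If $Z(w)\ge1$, then both values equal $Z(w)\,b$, because $b+c=b$.
There remains an admissible word $xy$ with $x\ne y$.
Put $z_i=\chi(x_i)-\chi(y_i)$.
By the tests of the first kind and Lemma~\ref{lem:colour}, we have $z_i\ne0$ exactly when $x_i$ and $y_i$ are far, and this happens for at least one $i$.
By the tests of the second kind, $\sum_ii^jz_i=0$ for $0\le j<h$.
Any $h$ columns of this system form an invertible Vandermonde matrix, so more than $h$ pairs of blocks are far.
Two far blocks agree in a fraction $(n-2p)/n\le2\delta$ of their positions.
Hence $x$ and $y$ agree on $I$ with probability at most
\[
(2\delta)^{h\lfloor n/2h\rfloor}\le(2\delta)^{n/3}<2^{-3kn}=s^{-k}.
\]
If they do not agree on $I$, then $g_I(xy)=0=f(xy)$.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:large}]
Let the automaton have $N$ states, and apply the homomorphism $\pi$ of Lemma~\ref{lem:boolean} to its weights.
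Since $\pi(c)=\pi(1+a)=1$, we obtain a nondeterministic automaton that accepts every word $xx$ of length $4hn$ and rejects all other admissible words.

Consider the $2^{2h(n-1)}$ words $x=x_1\cdots x_{2h}$ in which every block has even weight.
For each, choose an accepting run on $xx$.
Classify $x$ by the state of this run after the first half and by the $h$ checksums of $x$.
There are at most $Nq^h$ classes.
If $x\ne y$ belong to the same class, then $xy$ is accepted and passes the tests of the second kind.
So it fails a test of the first kind: for some $i$, the distance $\dist(x_i,y_i)$ is neither $0$ nor $2p$.
This distance is even and less than $4p$, so it is not divisible by $p$.

For $y$ in a class $Y$, define a function with values in $\F_p$ by
\[
\Phi_y(x)=\prod_{i=1}^{2h}\bigl(1-\dist(x_i,y_i)^{p-1}\bigr).
\]
By Fermat's little theorem, $\Phi_y(x)=[x=y]$ for $x,y\in Y$, so these functions are linearly independent.
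The distance $\dist(x_i,y_i)$ is an affine function of the bits of $x_i$.
Hence every $\Phi_y$ lies in the span of the $r^{2h}$ multilinear monomials that have degree less than $p$ in each block.
Thus $|Y|\le r^{2h}$, and for large $p$ we get
\[
N\ \ge\ \frac{2^{2h(n-1)}}{q^h\,r^{2h}}\ =\ \Bigl(\frac{K^2}{4q}\Bigr)^{h}\ \ge\ \Bigl(\frac{K}{16n}\Bigr)^{h}\ \ge\ 2^{\delta^2nh/4}\ >\ 2^{3kn}=s^k .
\]
\qed
\end{proof}

\section{Details on Section~\ref{sec:positive}}

We prove Proposition~\ref{prop:algebra} first for $\Z$, then for polynomial rings, and finally for their quotients.

\begin{lemma}
\label{lem:base}
Proposition~\ref{prop:algebra} holds for $\Z$, and its third part holds for every $R$.
\end{lemma}

\begin{proof}
Over $\Z$, the first part says that the integer solutions of a linear system can be computed in polynomial time, which is a theorem of Kannan and Bachem~\cite{kannan}; see also~\cite[Section~5.3]{schrijver}.

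Let $B$ be an integer matrix of rank $r$ with $t\le s$ columns and entries less than $2^s$ in absolute value.
The order of the torsion subgroup of $E=\Z^t/\langle B\rangle$ is the greatest common divisor of the $r\times r$ minors of $B$.
So it is at most $A=s!\,2^{s^2}$, however many rows $B$ has.
Hence $\lambda_{(0)}(E)\le s$ and $\lambda_{(p)}(E)\le\log_2A$ for every prime number $p$.
This is the second part.

For the third part, consider the spans of the initial segments of the sequence.
Their rank increases at most $s$ times.
While the rank is constant, each new vector divides the order of the torsion subgroup of the quotient by at least two.
So the sequence has length at most $(s+1)(1+\log_2A)$.

Over a general $R$, the name of a vector of size at most $s$ is an integer vector with at most $s(s+1)^e$ coordinates.
If a vector is outside the $R$-span of its predecessors, then its name is outside the $\Z$-span of their names.
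So the third part follows from the case of $\Z$.
\qed
\end{proof}

For the inductive step, assume that Proposition~\ref{prop:algebra} holds for $P=\Z[x_1,\dots,x_{e-1}]$.
Let $B$ and $v$ be given over $P[x]$, with size at most $s$.
Below, degree always means degree in $x$, and we put $D=s\ge1$.
Let $F=P[x]^t$ and $M=\langle B\rangle$, and let $F_j\subseteq F$ be the free $P$-module of vectors of degree at most $j$.
Thus $v$ and the rows of $B$ lie in $F_D$.
Define $P$-modules
\[
G_j=\{uB:\deg u\le j\},\qquad U_j=G_j\cap F_D .
\]

\begin{lemma}
\label{lem:exhaust}
There is a number $J$, given by a fixed polynomial in $s$, such that $M\cap F_D=U_J$.
A matrix over $P$ whose rows span $U_J$ can be computed in time polynomial in $s$.
\end{lemma}

\begin{proof}
The condition that $uB$ has degree at most $D$ is a homogeneous linear system over $P$ in the coefficients of $u$.
For $\deg u\le j$ its size is polynomial in $s+j$.
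By the first part of the proposition for $P$, generators of $U_j$ can be computed in time polynomial in $s+j$, so their number and size are polynomial too.
By the second part, $\lambda(F_D/U_j)\le\gamma(s+j)$ for a fixed polynomial $\gamma$.

We have $G_{j+1}=G_0+xG_j$ and $G_0\subseteq F_D$.
The modular law therefore gives
\[
U_{j+1}=G_0+(xG_j\cap F_D)=G_0+x\,(U_j\cap F_{D-1}).
\]
Localisation at a prime of $P$ commutes with sums, finite intersections and images.
So $(U_{j+1})_\p$ is obtained from $(U_j)_\p$ by an operation that does not depend on $j$, and every initial segment of the chain $(U_j)$ is persistent.
By Lemma~\ref{lem:chain} the chain is constant from some $J$ on, where $J$ is a fixed polynomial in $s$.
Its union is $M\cap F_D$.
\qed
\end{proof}

\begin{lemma}
\label{lem:solve}
The first part of Proposition~\ref{prop:algebra} holds for $P[x]$.
\end{lemma}

\begin{proof}
Since $v\in F_D$, Lemma~\ref{lem:exhaust} shows that $v\in M$ exactly when $v=uB$ for some $u$ of degree at most $J$.
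This is a linear system over $P$ of polynomial size.

Next we show that $\{u:uB=0\}$ is generated by its elements of degree at most $J+1$.
These are again the solutions of a linear system over $P$ of polynomial size.
Let $uB=0$ with $\deg u=J+1+h$ and $h\ge1$.
Write $u=u'+x^hu''$, where $\deg u'<h$ and $\deg u''=J+1$.
Then $x^hu''B=-u'B$ has degree less than $h+D$, so $u''B\in M\cap F_D=U_J$.
Hence $u''B=u'''B$ for some $u'''$ of degree at most $J$.
Now $u''-u'''$ is a solution of degree at most $J+1$, and
\[
u-x^h(u''-u''')=u'+x^hu'''
\]
is a solution of smaller degree than $u$.
We conclude by induction on the degree.
\qed
\end{proof}

\begin{lemma}
\label{lem:length}
The second part of Proposition~\ref{prop:algebra} holds for $P[x]$.
\end{lemma}

\begin{proof}
Let $E=F/M$, and let $E_j$ be the image of $F_j$ in $E$.
Then $E_j/E_{j-1}\cong P^t/L_j$, where $L_j$ consists of the coefficients of $x^j$ in the elements of $M\cap F_j$.
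Clearly $L_j\subseteq L_{j+1}$, and we claim equality for $j\ge D$.
Let $uB\in F_{j+1}$, and write $u=u_0+xu_1$ with $u_0$ over $P$.
Since $u_0B\in F_D\subseteq F_j$, the vector $u_1B$ lies in $M\cap F_j$, and its coefficient of $x^j$ is the coefficient of $x^{j+1}$ in $uB$.
This proves the claim.
Consequently:
\begin{equation}
\label{eq:shift}
\text{for } j\ge D,\text{ multiplication by }x\text{ is an isomorphism }E_j/E_{j-1}\to E_{j+1}/E_j .
\end{equation}
Put $W=E_D/E_{D-1}$.
By Lemma~\ref{lem:exhaust}, the $P$-modules $E_D=F_D/U_J$ and $W=F_D/(F_{D-1}+U_J)$ have presentations of polynomial size.
By the induction hypothesis it is therefore enough to show that
\[
\lambda(E)\le\max\bigl(\lambda(E_D),\lambda(W)\bigr),
\]
where the left side is taken over $P[x]$ and the right side over $P$.

Let $\PP$ be a prime of $P[x]$ and $\p=\PP\cap P$.
Localising everything at $\p$, we may assume that $P$ is local with maximal ideal $\p$ and residue field $\kappa$.
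Let $C\subseteq E$ be the submodule of elements annihilated by a power of $\PP$.
It is finitely generated over $P[x]$, and $\lambda_\PP(E)$ is the length of $C_\PP$.
Each $C_j=C\cap E_j$ is finitely generated over $P$ and annihilated by a power of $\p$, so it has finite length over $P$.
For $j>D$ the module $C_j/C_{j-1}$ embeds in $W$, by~\eqref{eq:shift}.
Hence
\begin{equation}
\label{eq:growth}
\len_PC_j\le\lambda(E_D)+(j-D)\,\lambda(W)\qquad\text{for all }j\ge D .
\end{equation}

Suppose first that $\PP\ne\p[x]$.
Then $P[x]/\PP$ is a finite field extension of $\kappa$, so $C$ has finite length over $P$ and lies in some $E_j$.
If $C$ had an element $z\in E_i\setminus E_{i-1}$ with $i>D$, then~\eqref{eq:shift} would give $x^kz\notin E_{i+k-1}$ for all $k$, which is impossible.
So $C=C_D$, and $\lambda_\PP(E)\le\len_PC_D\le\lambda(E_D)$.

Suppose now that $\PP=\p[x]$.
Choose a finite filtration of $C$ by $P[x]$-submodules whose factors have the form $P[x]/\mathfrak Q$ with $\mathfrak Q$ prime.
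Every such $\mathfrak Q$ contains $\PP$.
So the number $c$ of factors isomorphic to $P[x]/\PP=\kappa[x]$ is the length of $C_\PP$.
Lift a generator of each of these $c$ factors to $C$, and choose $j\ge D$ such that all the lifts lie in $C_j$.
Then $C_{j+k}$ contains their multiples by $1,x,\dots,x^k$.
In the induced filtration of $C_{j+k}$ there are thus $c$ factors of length at least $k+1$ over $P$.
By~\eqref{eq:growth},
\[
c\,(k+1)\le\lambda(E_D)+(j+k-D)\,\lambda(W)\qquad\text{for all }k .
\]
Letting $k$ grow, we find $\lambda_\PP(E)=c\le\lambda(W)$.
\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:algebra}]
Lemmas~\ref{lem:base}, \ref{lem:solve} and~\ref{lem:length} prove the proposition for $P=\Z[x_1,\dots,x_e]$, by induction on $e$.
Now let $R=P/J_R$, and fix finitely many generators of the ideal $J_R$.
Regard $B$ as a matrix over $P$, and form $B'$ by appending the products of these generators with the $t$ unit vectors as further rows.
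Then $uB=v$ holds over $R$ exactly when $(u,u')B'=v$ holds over $P$ for some $u'$.
This gives the first part, and in particular a polynomial-time test for equality in $R$.
Moreover $R^t/\langle B\rangle=P^t/\langle B'\rangle$, and $\lambda$ of this module is the same over $R$ as over $P$.
This gives the second part.
The third is in Lemma~\ref{lem:base}.
\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:equiv}]
Let $(\alpha,\mu,\eta)$ compute the difference $g$ of the two functions.
For $j=0,\dots,L$ we construct a set $Y_j$ of words of length $j$ such that $\alpha\mu(Y_j)$ and $\alpha\mu(\Sigma^j)$ have the same span.
Put $Y_0=\{\varepsilon\}$.
To obtain $Y_{j+1}$, scan $Y_j\Sigma$ and keep each word whose vector is outside the span of those already kept.
All the vectors have size polynomial in the input.
By Proposition~\ref{prop:algebra}, the sets $Y_j$ have polynomial cardinality and are found in polynomial time.
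If $g$ is nonzero on $\Sigma^j$, then it is nonzero on $Y_j$.
\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:minimal}]
Consider the last round, and let $M\subseteq R^T$ be the span of the rows of $X$.
By steps~1(a) and~1(b), the maps $\Delta_a$ are well-defined endomorphisms of $M$.
Together with the coordinate at $\varepsilon$ they make $M$ a coalgebra, and the map $R^X\to M$ given by $u\mapsto\row(u)$ is a coalgebra morphism from the accepted hypothesis.
So $\row(\varepsilon)$ has behaviour $f$.
As $X$ is closed under prefixes, $\row(u)$ has behaviour $t\mapsto f(ut)$ for every $u\in X$.
Restricting this behaviour to $T$ gives back $\row(u)$, so the behaviour map $M\to R^{\Sigma^*}$ is injective.
Its image is a subcoalgebra that contains $f$ and is spanned by iterated derivatives of $f$.
It is therefore the subcoalgebra generated by $f$.
Step~1(a) has computed the relations among its generators, and step~2 its coalgebra structure.

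If an automaton for $f$ is given, we can play the teacher using Corollary~\ref{cor:equiv}.
The learner is compact, so by Lemma~\ref{lem:shorten} it suffices to look for counterexamples of polynomial length.
\qed
\end{proof}

\end{document}
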